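\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\lead}{\mathsf{lt}}

\title{A short proof of the classification of higher-dimensional Virasoro algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gui and Williams showed that central extensions of the $d$-dimensional dg Witt algebra, and of its extension by $\lie{gl}_r$-currents, correspond to invariant polynomials of degree $d+1$.
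We give a shorter proof, uniform in $d$ and $r$, which constructs no cycles and does not use the Gelfand--Fuks theorem.
\end{abstract}

\section{Introduction}

Write $\cJ_d$ for the Jouanolou model of functions on the punctured formal $d$-disk, and
\[
  \lie{witt}_d\simeq \mathbb{R}\Gamma(\mathring D^d,\mathcal T)
\]
for the corresponding dg Lie algebra of vector fields.
Its central extensions are the higher-dimensional Virasoro algebras.
Kapranov \cite{Kap} conjectured that they are labelled by characteristic classes of degree $2d+2$.
Gui and Williams proved this for $d=2$ in \cite{GW1} and for all $d$ in \cite{GW2}.
Their theorem says that the universal Chern--Weil homomorphism
\[
  \cw_{d,r}\colon \C[y_1,\ldots,y_d,\lie t_1,\ldots,\lie t_r]_{d+1}\to
  \HH^2_{Lie}\big(\lie{witt}_d\ltimes\lie{gl}_r(\cJ_d)\big)
\]
is an isomorphism, where $y_i$ and $\lie t_i$ have degree $i$.
The Witt algebra itself is the case $r=0$.

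We give a new proof of this result, which is theorem \ref{thm:main} below.
The idea is to sort Chevalley--Eilenberg chains by the number $k$ of factors which have a pole.
This leads to the ordinary homology groups $H_\bullet(\lie w;M^{\otimes k})$, where $\lie w$ is the Lie algebra of regular vector fields and currents and $M$ is the module of polar parts.
There are then two things to do.
In section \ref{s:chern} we show by linear algebra that the Chern--Weil cocycles account exactly for $k=1$.
In section \ref{s:gf} we show that
\[
  H_p(\lie w;M^{\otimes k})=0\qquad\text{for } p\le k(d-1),\ k\geq 1,
\]
so that chains with two or more poles contribute nothing in degree two.

\paragraph{Comparison with the original proof.}
In \cite{GW2}, injectivity is proved by attaching chains to partitions, completing them to cycles by descent, and showing that a pairing matrix is triangular.
Here it comes down to the fact that a polynomial in $d$ variables which is affine in each of them has degree at most $d$.
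The upper bound in \cite{GW2} uses a diagonal filtration, a jet filtration, flatness of $\cJ_d$, the relative de Rham homology of powers of the punctured disk, and the cohomology computations of \cite{GF,Kh1}.
Of these we keep only the diagonal filtration, and we need it only for a degree estimate.
The local Grothendieck--Riemann--Roch theorem of \cite{GW2} is a separate result and is not treated here.

\paragraph{Sources.}
The diagonal filtration is due to Gelfand and Fuks, see \cite[\S 2.4]{Fuks}, and was brought into algebraic geometry in \cite{HK}.
The module $M$ and the passage to $\dbar$-cohomology already appear in \cite{GW1,GW2}.
For $r=0$, proposition \ref{prop:bound} is a close relative of the computation of the cohomology of formal vector fields with coadjoint coefficients in \cite{GFF,Kh2}; we prove it directly.

\section{Background on Jouanolou models}\label{s:background}

\subsection{Definitions and conventions}

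Fix $d\ge1$ and $r\ge0$, and put
\[
  \cO=\C[z^1,\ldots,z^d],\quad D=\C[\del_1,\ldots,\del_d],\quad
  \lie q=\op{span}\{\del_1,\ldots,\del_d\},\quad \lie u=\lie q\oplus\lie{gl}_r .
\]
A star denotes the full linear dual.
The polynomial Jouanolou model is the commutative dg algebra
\[
  \cJ_d^{poly}=\cO[x^s,\dbar x^s]_{1\le s\le d}\Big/\Big(\sum_s z^sx^s-1,\ \sum_s z^s\dbar x^s\Big),
\]
which lies in degrees $0,\ldots,d-1$.
The $\del_s$ act on it by derivations commuting with $\dbar$, with $\del_sx^i=-x^sx^i$.
Its completion is $\cJ_d=\C[[z]]\otimes_\cO\cJ_d^{poly}$.
Let
\[
  \cP=\bigotimes_{s=1}^d \C[z^s,1/z^s]\big/\C[z^s],
\]
and let $P\in\cP$ be the class of $1/(z^1\cdots z^d)$.
Then $z^sP=0$, and $\cP$ is the free $D$-module on $P$.

\begin{proposition}[{\cite[\S 1]{FHK}}]\label{prop:J}
The complex $\cJ_d^{poly}/\cO$ has cohomology only in its top degree $d-1$.
This cohomology is $\cP$, as a module over the Weyl algebra.
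\end{proposition}

The residue $\op{Res}(f\,d^dz)$ of $f$ of degree $d-1$ is the coefficient of $P$ in the class of $f$; in other degrees it is zero.
It vanishes on $\del$-exact forms, where $\del=\sum_s dz^s\del_s$.
For $f\in\cO$ we have
\begin{equation}\label{eq:res}
  \op{Res}(fP\,d^dz)=f(0),\qquad \op{Res}(f\,\del_sP\,d^dz)=-(\del_sf)(0).
\end{equation}

\paragraph{The Lie algebras.}
For $u,u'\in\lie u$, let $\del_u$ be the $\lie q$-component of $u$ and let $[u,u']$ be the commutator of the matrix components.
The formula
\begin{equation}\label{eq:bracket}
  [fu,f'u']=f\,\del_u(f')\,u'-\del_{u'}(f)\,f'\,u+ff'\,[u,u']
\end{equation}
defines the bracket on $\cJ_d\otimes\lie u=\lie{witt}_d\ltimes\lie{gl}_r(\cJ_d)$ and on its subalgebras
\[
  \lie w=\cO\otimes\lie u\ \subset\ \lie L=\cJ_d^{poly}\otimes\lie u .
\]
It also makes $N\otimes\lie u$ a $\lie w$-module for any module $N$ over the Weyl algebra.
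We set $M=\cP\otimes\lie u$.
By proposition \ref{prop:J}, the projection $\lie L/\lie w\to M[1-d]$ is a quasi-isomorphism of $\lie w$-modules.

The \emph{weight} of an element is its eigenvalue under $\mathsf{Eu}=\sum_s z^s\del_s$.
Thus $\lie w=\bigoplus_{n\ge-1}\lie w_n$, with $\lie w_{-1}=\lie q$ and
\[
  \lie g:=\lie w_0=\lie{gl}_d\oplus\lie{gl}_r .
\]

\paragraph{Continuity.}
The chain complex of a dg Lie algebra $\lie l$ is $C_\bullet(\lie l)=\op{S}(\lie l[1])$, and cochains are linear forms on it.
For $\cJ_d\otimes\lie u$ one uses continuous cochains, in the following sense.
Let $\lie L_{\le m}\subset\lie L$ be the $\cO$-submodule generated by the terms of degree at most $m$ in $x,\dbar x$.
Its weights are bounded below and its weight spaces are finite-dimensional.
The algebra $\cJ_d\otimes\lie u$ is the union of the linearly compact completions of the $\lie L_{\le m}$, and cochains must be continuous on each of them.

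\begin{lemma}\label{lem:cont}
Restriction identifies $\HH^\bullet_{Lie}(\lie{witt}_d\ltimes\lie{gl}_r(\cJ_d))$ with $H_\bullet(\lie L)^*$.
\end{lemma}
\begin{proof}
A continuous cochain is the same as a cochain on $\lie L$ which, for all $m$ and $n$, is nonzero on only finitely many weight spaces of $(\lie L_{\le m})^{\otimes n}$.
Every cochain of weight zero has this property.
In weight $w\ne0$, Cartan's formula gives the contracting homotopy $w^{-1}\iota_{\mathsf{Eu}}$, and these homotopies preserve the property.
So both complexes retract onto the same subcomplex of weight zero.
\end{proof}

\paragraph{The filtration by poles.}
Suppose that a dg Lie algebra $\lie l$ contains $\lie w$ as a dg Lie subalgebra.
Let $F_k\subset C_\bullet(\lie l)$ be spanned by the products with at most $k$ factors outside $\lie w$.
This is the Hochschild--Serre filtration.
It is increasing and exhaustive, and
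\begin{equation}\label{eq:HS}
  F_k/F_{k-1}=C_\bullet\big(\lie w;\op{S}^k((\lie l/\lie w)[1])\big).
\end{equation}
For $\lie l=\lie L$ it follows that
\begin{equation}\label{eq:poles}
  H_n(F_k/F_{k-1})\ \text{ is a direct summand of }\ H_{n+k(d-2)}(\lie w;M^{\otimes k}),
\end{equation}
with equality for $k=1$.

\subsection{A weight argument}

We use Shapiro's lemma and the Hochschild--Serre spectral sequences freely.
We also use the fact that a reductive Lie algebra has no homology with coefficients in a nontrivial finite-dimensional irreducible module \cite{HS}.
The following observation takes the place of classical invariant theory.

\begin{lemma}\label{lem:weight}
Let $\phi$ be a $\lie{gl}_d$-invariant linear form on $\lie w^{\otimes m}\otimes\lie u\otimes\det\lie q$.
If $\ell_1,\ldots,\ell_m$ do not span $\lie q^*$, then $\phi$ vanishes on
\[
  (\C[\ell_1]\otimes\lie u)\otimes\cdots\otimes(\C[\ell_m]\otimes\lie u)\otimes\lie u\otimes\det\lie q .
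\]
In particular $\phi=0$ if $m<d$.
\end{lemma}
\begin{proof}
Choose linear coordinates in which no $\ell_a$ involves $z^1$.
The element $z^1\del_1$ acts by $0$ on $\C[\ell_a]$, with eigenvalues in $\{0,-1\}$ on $\lie u$, and by $-1$ on $\det\lie q$.
So it acts invertibly on the displayed subspace, and $\phi$ vanishes there.
The last claim holds because powers of linear forms span $\cO$.
\end{proof}

\begin{lemma}\label{lem:local}
If $j\ge 0$ and $0<p+j\le 2d$, then $H_p(\lie w;\lie w^{\otimes j})=0$.
\end{lemma}
\begin{proof}
First let $j\ge1$, and let $\lie a=\lie q\oplus\lie{gl}_d$ be the affine vector fields.
The spectral sequence of $\lie a\subset\lie w$ has, in total degree $s+q$, the terms
\[
  H_s(\lie a;\cO\otimes N),\qquad N=\lie u\otimes\lie w^{\otimes(j-1)}\otimes\wedge^q(\lie w/\lie a).
\]
Since $\lie q$ acts locally nilpotently on $N$, the operator $\exp(\sum_iz^i\otimes\del_i)$ is a $\lie{gl}_d$-equivariant automorphism of $\cO\otimes N$.
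It conjugates $\del_i\otimes1+1\otimes\del_i$ to $\del_i\otimes 1$.
By the Poincar\'e lemma, $H_\bullet(\lie q;\cO\otimes N)$ is therefore $N\otimes\det\lie q$, placed in degree $d$.
Hence
\[
  H_s(\lie a;\cO\otimes N)=H_{s-d}(\lie{gl}_d;N\otimes\det\lie q).
\]
If this is nonzero, then $s\ge d$, and $q+j-1\ge d$ by lemma \ref{lem:weight}.
So $s+q+j>2d$.

For $j=0$ we use the acyclicity of the Weil algebra, as in \cite{Kh2}.
Apply \eqref{eq:HS} to the acyclic dg Lie algebra $\lie l=\op{Cone}(\op{id}_{\lie w})$.
For $k\ge1$ and $n\le 2d+1$, the first case gives
\[
  H_n(F_k/F_{k-1})=H_{n-2k}(\lie w;\op{S}^k\lie w)=0 .
\]
Thus $H_p(\lie w)\cong H_{p+1}(C_\bullet(\lie l)/F_0)=0$ for $0<p\le2d$.
\end{proof}

\section{Universal Chern--Weil homomorphism}\label{s:chern}

In this section we attach a leading term to each central extension.
We then show that every possible leading term comes from exactly one invariant polynomial.

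\subsection{The cocycles and their leading terms}

Let $\cI=\op{S}(\lie g^*)^{\lie g}=\C[y_1,\ldots,y_d,\lie t_1,\ldots,\lie t_r]$, where $y_i$ and $\lie t_i$ are the traces of the $i$th power on $\lie{gl}_d$ and on $\lie{gl}_r$.
We identify homogeneous polynomials with symmetric multilinear forms.
Define the Jacobian $J\colon\cJ_d\otimes\lie u\to\cJ_d\otimes\lie g$ by
\[
  J(fv)=\sum_s\del_sf\otimes z^sv\quad(v\in\lie q),\qquad J(fA)=f\otimes A\quad(A\in\lie{gl}_r).
\]
For $\theta\in\cI_{d+1}$, let $\cw(\theta)$ be the class of
\begin{equation}\label{eq:cw}
  (T_0,\ldots,T_d)\longmapsto\op{Res}\,\theta(JT_0,\del JT_1,\ldots,\del JT_d),
\end{equation}
with the usual Koszul signs.

This is a cocycle for the following reason.
By \cite[\S 3.2]{FHK}, the expression $\op{Res}\theta(a_0,\del a_1,\ldots,\del a_d)$ is a cocycle of total degree two on $\cJ_d\otimes\lie g$.
It is $\lie{witt}_d$-invariant, since Lie derivatives of $d$-forms are $\del$-exact.
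So its extension by zero is a cocycle on $\lie{witt}_d\ltimes(\cJ_d\otimes\lie g)$.
By the Leibniz rule, the map sending $T$ to its vector field part together with $JT$ is a homomorphism to this semidirect product, and \eqref{eq:cw} is the pullback.

\paragraph{Normalization.}
In \cite{GW2} the class of a monomial in the $y_i,\lie t_i$ is defined by evaluating $\rho(f_0,\ldots,f_d)=\op{Res}(f_0\del f_1\cdots\del f_d)$ on a $*$-product of cyclic chains, one for each factor.
Consider the map $\varepsilon(f_0,\ldots,f_n)=\frac1{n!}f_0\del f_1\cdots\del f_n$, through which $\rho$ factors.
It sends $a*b$ to $\varepsilon(a)\,\del\varepsilon(b)$ \cite{LQ}.
Modulo exact forms, it sends the chain of $y_i$ or $\lie t_i$ to a nonzero multiple of the alternation of the corresponding trace $\op{tr}(JT_1\,\del JT_2\cdots\del JT_i)$.
Integration by parts shows that $\rho$ is graded alternating, so alternating in the $T$'s symmetrizes the product of traces.
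Hence $\cw_{d,r}$ and $\cw$ agree up to a nonzero scalar on each monomial, and it suffices to treat $\cw$.

\paragraph{Leading terms.}
Put $\lie n=\lie w_{>0}$ and $E=P\otimes\lie u\subset M$.
By \eqref{eq:bracket}, $E$ is stable under $\lie w_{\ge0}$ and is isomorphic to $\lie u\otimes\det\lie q$ as a $\lie g$-module.
Moreover
\begin{equation}\label{eq:action}
  \eta\cdot Pv=-P\op{pr}(\del_v\eta)\qquad(\eta\in\lie w_1,\ v\in\lie q),
\end{equation}
where $\op{pr}\colon\lie g\to\lie{gl}_r$ is the projection.
Let $Z$ be the space of $\lie g$-invariant $d$-cocycles of $\lie n$ with values in $E^*$.
We regard them as linear forms on $\wedge^d\lie n\otimes E$.

\begin{lemma}\label{lem:Z}
Restriction of cocycles gives an isomorphism $H_d(\lie w;M)^*\cong Z$.
\end{lemma}
\begin{proof}
Since $\cP$ is free over $D$, the module $M$ is induced from $E$.
So $H_d(\lie w;M)=H_d(\lie g\ltimes\lie n;E)$.
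For $q<d$, lemma \ref{lem:weight} shows that $\wedge^q\lie n\otimes E$ has no trivial $\lie g$-summand.
Hence $H_\bullet(\lie g;H_q(\lie n;E))=0$ for $q<d$, and $H_d(\lie w;M)=H_d(\lie n;E)_{\lie g}$.
The dual of this space is $Z$, because there are no invariant $(d-1)$-cochains.
\end{proof}

From now on $F_k$ denotes the filtration of $C_\bullet(\lie L)$.
Lemma \ref{lem:local} gives $H_1(F_0)=H_2(F_0)=0$, so $H_2(F_1)\cong H_2(F_1/F_0)=H_d(\lie w;M)$.
The \emph{leading term} map is the composite
\begin{equation}\label{eq:lt}
  \lead\colon H_2(\lie L)^*\longrightarrow H_2(F_1)^*\cong H_d(\lie w;M)^*\cong Z .
\end{equation}

To compute with elements of $Z$ we use the homogeneous components of $e^\ell(v+A)$, where $\ell\in\lie q^*$, $v\in\lie q$ and $A\in\lie{gl}_r$.
For $n\ge0$ they are
\[
  \xi^{(n)}=\frac{\ell^{n+1}}{(n+1)!}\,v+\frac{\ell^n}{n!}\,A\in\lie w_n,
  \qquad\text{and}\qquad \del_s\xi^{(n+1)}=\ell(\del_s)\,\xi^{(n)} .
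\]
These elements span $\lie w_n$.
Evaluation on them identifies $\lie w_n^*$ with the polynomials in $(\ell,v,A)$ which are linear in $v+A$ and have degree $n$ under the scaling
\begin{equation}\label{eq:scale}
  (\ell,v,A)\mapsto(t\ell,t^{-1}v,A).
\end{equation}

\begin{lemma}\label{lem:Phi}
For each $\phi\in Z$ there is a unique linear form $\Phi$ on $\op{S}^d(\lie w_{\ge0})\otimes\lie u$ such that
\begin{equation}\label{eq:Phi}
  \phi(\eta_1,\ldots,\eta_d;Pu)=\sum_{\sigma\in S_d}\op{sgn}(\sigma)\,
  \Phi(\del_{\sigma(1)}\eta_1,\ldots,\del_{\sigma(d)}\eta_d;u).
\end{equation}
It is $GL_d\times GL_r$-invariant.
It is determined by the values $\Phi(R,\ldots,R;A)$ and $\Phi(\eta,R,\ldots,R;v)$ with $R\in\lie g$, $\eta\in\lie w_1$, $A\in\lie{gl}_r$ and $v\in\lie q$.
\end{lemma}
\begin{proof}
On the spanning elements, \eqref{eq:Phi} reads
\[
  \phi(\xi_1^{(n_1+1)},\ldots,\xi_d^{(n_d+1)};Pu)
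  =\det(\ell_1,\ldots,\ell_d)\,\Phi(\xi_1^{(n_1)},\ldots,\xi_d^{(n_d)};u).
\]
By lemma \ref{lem:weight} the left side vanishes when the determinant does, so it is divisible by the determinant.
The quotient has degree $n_a$ under the scaling \eqref{eq:scale} of the $a$th argument, and so defines a unique multilinear form $\Phi$.
Symmetry and invariance follow from uniqueness.
The last claim follows from invariance under $\mathsf{Eu}$ and polarization.
\end{proof}

\subsection{Injectivity}

\begin{proposition}\label{prop:inj}
The map $\lead\circ\cw\colon\cI_{d+1}\to Z$ is injective.
\end{proposition}
\begin{proof}
The cocycle \eqref{eq:cw} vanishes on $F_0$, and on $F_1/F_0$ it factors through $\wedge^d\lie w\otimes M$.
Up to an overall sign, its leading term is therefore obtained by putting $T_0=Pu$ and $T_1,\ldots,T_d\in\lie n$.
Since $J$ commutes with the $\del_s$, the result has the form \eqref{eq:Phi} with
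\[
  \Phi(\eta_1,\ldots,\eta_d;u)=\op{Res}\big(\theta(J(Pu),J\eta_1,\ldots,J\eta_d)\,d^dz\big).
\]
By \eqref{eq:res},
\begin{align*}
  \Phi(R,\ldots,R;A)&=\theta(A,R,\ldots,R),\\
  \Phi\big((z^i)^2\del_i,R,\ldots,R;\del_i\big)&=-2\,\theta(z^i\del_i,z^i\del_i,R,\ldots,R).
\end{align*}
Suppose that $\Phi=0$, and restrict $\theta$ to the Cartan subalgebra
\[
  \lie h=\Big\{\sum_i\lambda_i\,z^i\del_i+\op{diag}(\mu_1,\ldots,\mu_r)\Big\}\subset\lie g .
\]
By the first formula $\theta|_{\lie h}$ does not depend on $\mu$.
By the second it has degree at most one in each of $\lambda_1,\ldots,\lambda_d$.
As it is homogeneous of degree $d+1$, it vanishes.
Hence $\theta=0$.
\end{proof}

\subsection{Counting leading terms}

We first solve the cocycle equation by Cramer's rule.

\begin{lemma}\label{lem:cramer}
For each $\phi\in Z$ there is a $GL_d\times GL_r$-equivariant polynomial map $g\colon\lie g\to\op{End}(\lie q)$, homogeneous of degree $d+1$ and depending linearly on $\phi$, such that
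\begin{equation}\label{eq:key}
  d\cdot\Phi([R,\eta],R,\ldots,R;v)+\Phi(R,\ldots,R;\op{pr}\del_v\eta)
  =\sum_s\big\langle z^s,\;g'_R(\del_s\eta)\,v\big\rangle
\end{equation}
for all $R\in\lie g$, $\eta\in\lie w_1$ and $v\in\lie q$.
Here $g'_R$ is the derivative of $g$ at $R$.
\end{lemma}
\begin{proof}
For $a=0,\ldots,d$ put $\eta_a=\xi_a^{(1)}$, $R_a=\xi_a^{(0)}$ and $m_a=(-1)^a\det(\ell_0,\ldots,\widehat{\ell_a},\ldots,\ell_d)$.
By \eqref{eq:action}, the cocycle equation on $(\eta_0,\ldots,\eta_d;Pv)$ is
\[
  \sum_{a<b}(-1)^{a+b}\phi\big([\eta_a,\eta_b],(\eta_c)_{c\ne a,b};Pv\big)
  +\sum_a(-1)^a\phi\big((\eta_c)_{c\ne a};P\op{pr}\del_v\eta_a\big)=0 .
\]
Substitute \eqref{eq:Phi} and use $\del_s[\eta_a,\eta_b]=\ell_a(\del_s)[R_a,\eta_b]-\ell_b(\del_s)[R_b,\eta_a]$.
The equation becomes $\sum_am_a\Psi_a=0$, where
\[
  \Psi_a=\sum_{b\ne a}\Phi\big([R_b,\eta_a],(R_c)_{c\ne a,b};v\big)
  +\Phi\big((R_c)_{c\ne a};\op{pr}\del_v\eta_a\big).
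\]
When $\ell_0,\ldots,\ell_d$ span $\lie q^*$, their only linear relation is $\sum_am_a\ell_a=0$.
So there is then a unique $w\in\lie q$ with
\[
  \ell_a(w)=\Psi_a\qquad(a=0,\ldots,d).
\]
By Cramer's rule, $w$ is a regular function of the data wherever the $\ell_a$ span.
The remaining locus has codimension two, so $w$ is a polynomial.

By uniqueness, $w$ is equivariant, symmetric in the indices $a$, and linear in $v$ and in each $v_a+A_a$.
The $a$th scaling \eqref{eq:scale} multiplies $\ell_a$ and $\Psi_a$ by $t$ and fixes the other $\ell_b,\Psi_b$, so it fixes $w$.
Therefore $w=G(R_0,\ldots,R_d)v$ for an equivariant symmetric multilinear map $G\colon\lie g^{d+1}\to\op{End}(\lie q)$.
The equation for $a=0$ now reads
\[
  \Psi_0=\sum_s\big\langle z^s,\;G(\del_s\eta_0,R_1,\ldots,R_d)\,v\big\rangle .
\]
Both sides are multilinear in $\eta_0,R_1,\ldots,R_d$, so this holds for arbitrary $\eta_0\in\lie w_1$ and $R_1,\ldots,R_d\in\lie g$.
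Take $R_1=\cdots=R_d=R$ and $g(R)=G(R,\ldots,R)/(d+1)$.
\end{proof}

\begin{proposition}\label{prop:bound}
One has $\dim Z\le\dim\cI_{d+1}$.
Consequently $\lead\circ\cw$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $R\in\lie h$.
Then $g(R)$ commutes with the diagonal torus, so $g(R)\del_i=g_i(\lambda,\mu)\del_i$ for polynomials $g_i$.
For $j\ne1$, equivariance under $z^1\del_j$ gives
\[
  (\lambda_j-\lambda_1)\big\langle z^j,\;g'_R(z^1\del_j)\,\del_1\big\rangle=g_j-g_1 .
\]
In \eqref{eq:key} take $v=\del_1$ and $\eta=z^1h$ with $h\in\lie h$.
Since $[R,\eta]=\lambda_1\eta$, the first term vanishes when $\lambda_1=0$.
Choose $h$ to be $z^1\del_1$, then $z^j\del_j$ with $j\neq 1$, then a diagonal matrix $A\in\lie{gl}_r$.
We obtain, on the hyperplane $\lambda_1=0$,
\begin{equation}\label{eq:three}
  \frac{\del g_1}{\del\lambda_1}=0,\qquad
  g_j=g_1-\lambda_j\frac{\del g_1}{\del\lambda_j},\qquad
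  \Phi(R,\ldots,R;A)=\sum_iA_{ii}\frac{\del g_1}{\del\mu_i}.
\end{equation}

Put $e=\lambda_1\cdots\lambda_d$ and consider the linear map $\phi\mapsto g_1|_{\lambda_1=0}$.
Its values are symmetric in $\lambda_2,\ldots,\lambda_d$ and in $\mu_1,\ldots,\mu_r$.
They therefore lie in $(\cI/e\cI)_{d+1}$, which has dimension $\dim\cI_{d+1}-\dim\cI_1$.
It remains to show that the kernel has dimension at most $\dim\cI_1$, which is $1$ if $r=0$ and $2$ otherwise.

Suppose that $g_1|_{\lambda_1=0}=0$.
By \eqref{eq:three}, $g_1$ is divisible by $\lambda_1^2$, while $g_j$ and $\Phi(R,\ldots,R;A)$ are divisible by $\lambda_1$.
Using the $S_d\times S_r$ symmetry and comparing degrees, we find constants $\alpha,\beta$ with
\[
  g_i=\alpha\,\lambda_i\,e,\qquad \Phi(R,\ldots,R;A)=\beta\,e\op{tr}A\qquad(R\in\lie h).
\]
The second formula holds for off-diagonal $A$ too, by torus invariance, and is absent if $r=0$.
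If $\alpha=\beta=0$, then $g(R)$ and $\Phi(R,\ldots,R;A)$ vanish for all $R\in\lie g$, because the conjugates of $\lie h$ are dense.
Equation \eqref{eq:key} then gives $\Phi([R,\eta],R,\ldots,R;v)=0$.
The operator $\op{ad}R$ is invertible on $\lie w_1$ for $R=\mathsf{Eu}$, hence for generic $R$.
So $\Phi=0$ by lemma \ref{lem:Phi}.
This proves the inequality, and proposition \ref{prop:inj} gives the last claim.
\end{proof}

\section{Cohomology of the Witt algebra}\label{s:gf}

What is left is to show that a central extension is determined by its leading term.
By \eqref{eq:poles}, this will follow from a vanishing theorem for $H_\bullet(\lie w;M^{\otimes k})$.

\subsection{The diagonal filtration}

For a module $K$ over a polynomial ring and a closed subset $Y$, let $\Gamma_YK$ be the submodule of elements killed by a power of the ideal of $Y$.
We need two textbook facts.
\begin{itemize}
\item[(M)] (Matlis; \cite[\S 18]{Mat}.) An injective module $K$ over a Noetherian ring $\Lambda$ is a direct sum of injective hulls of modules $\Lambda/\lie p$ with $\lie p$ prime. The submodule $\Gamma_YK$ is the sum of those with $V(\lie p)\subset Y$.
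\item[(K)] (Kashiwara; \cite[\S 1.6]{HTT}.) Let $K$ be a module over the Weyl algebra in variables $t=(t_1,\ldots,t_n)$, and let $K^t$ be the common kernel of the $t_i$. Then the action gives an isomorphism $K^t\otimes\C[\del_t]\cong\Gamma_{\{t=0\}}K$.
\end{itemize}

Fix $k\ge1$.
We replace $\cP$ by the complex of flat $\cO$-modules
\[
  \cA=\bigotimes_{s=1}^d\big(\C[z^s]\to\C[z^s,1/z^s]\big),
\]
which lies in degrees $0,\ldots,d$.
The projection $\cA\to\cP[-d]$ is a quasi-isomorphism of modules over the Weyl algebra.
Hence
\begin{equation}\label{eq:C}
  C:=C_\bullet\big(\lie w;(\cA\otimes\lie u)^{\otimes k}\big)^*
  \qquad\text{satisfies}\qquad H^n(C)=H_{n+kd}(\lie w;M^{\otimes k})^* .
\end{equation}
A cochain with $p$ arguments in $\lie w$ is an element of
\[
  K_p\otimes(\lie u^*)^{\otimes(p+k)},\qquad K_p=(\cO^{\otimes p}\otimes\cA^{\otimes k})^*,
\]
which is alternating in the first $p$ places.
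The terms of $K_p$ are duals of flat modules, so they are injective over $\cO^{\otimes(p+k)}$.

In any power of $\mathbb A^d$, let $Y_c$ be the closed set of tuples with at most $c$ distinct entries.
Define $\Delta_c\subset C$ by replacing each $K_p$ with $\Gamma_{Y_c}K_p$.
Then $\Delta_0=0$.
In a fixed degree $n$ we have $p\le n+kd$, so $\Delta_c$ is all of $C$ in that degree for large $c$.

\paragraph{Products of local cochains.}
Let $B_j$ be the complex of polydifferential operators $C_\bullet(\lie w;\lie w^{\otimes j})\to\cO$ with constant coefficients.
Its differential is precomposition with the Chevalley--Eilenberg boundary.
For $j=0$ we omit the term of degree zero.
Thus $B_j^p$ is the part of $(D\otimes\lie u^*)^{\otimes(p+j)}$ which is alternating in the first $p$ places, and $p+j\ge 1$.

The ring $D$ acts on the complex $B_j$ by differentiating the output.
Each $B_j^p$ is a direct summand of a free $D$-module.
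Evaluation at the origin identifies $B_j$ with the weight-graded dual of the chain complex (reduced, if $j=0$).
So lemma \ref{lem:local} gives
\begin{equation}\label{eq:B}
  H^p(B_j)=0\qquad\text{for }p\le 2d-j .
\end{equation}
An element of $B_j$ also defines an operator $C_\bullet(\lie w;(\cA\otimes\lie u)^{\otimes j})\to\cA^{\otimes_\cO j}$ by the same formula.
This is compatible with the differentials, since an identity of polydifferential operators remains valid on Laurent polynomials.

For a map $f\colon\{1,\ldots,k\}\to\{1,\ldots,c\}$ with fibres of sizes $j_1,\ldots,j_c\geq 0$, put
\[
  \cA_f=\bigotimes_{b=1}^c\cA^{\otimes_\cO j_b},\qquad
  Q_f=\cA_f^*\big/\Gamma_{Y_{c-1}}\cA_f^*,\qquad
  B_f=\bigotimes_{b=1}^cB_{j_b}.
\]
There is a cochain map
\[
  \kappa_f\colon\cA_f^*\otimes_{D^{\otimes c}}B_f\to C,\qquad
  \tau\otimes\beta_1\otimes\cdots\otimes\beta_c\mapsto\tau\circ(\beta_1\cup\cdots\cup\beta_c).
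\]
The cup product distributes the arguments from $\lie w$ among the $\beta_b$ by shuffles, gives the $i$th module argument to $\beta_{f(i)}$, and tensors the outputs over $\C$.

\begin{lemma}\label{lem:gr}
Each $\Delta_c$ is a subcomplex of $C$, and the $\kappa_f$ induce an isomorphism
\[
  \Big(\bigoplus_fQ_f\otimes_{D^{\otimes c}}B_f\Big)_{S_c}\cong\Delta_c/\Delta_{c-1}.
\]
\end{lemma}
\begin{proof}
Fix $p$.
Tensoring with $(\lie u^*)^{\otimes(p+k)}$ and taking the alternating part is exact, so we leave both out.
The sum of the $\kappa_f$ then becomes
\[
  \bigoplus_\pi\cA_f^*\otimes_{D^{\otimes c}}D^{\otimes(p+k)}\longrightarrow K_p .
\]
Here $\pi\colon\{1,\ldots,p+k\}\to\{1,\ldots,c\}$ records which operator receives each argument, and $f$ is its restriction to the last $k$ places.
The $\pi$ which occur are the surjections, since $B_0$ has no term of degree zero.

Let $X_\pi\cong(\mathbb A^d)^c$ be the diagonal on which the points in each fibre of $\pi$ coincide.
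As coordinates on $(\mathbb A^d)^{p+k}$, take one point $y_b$ from each fibre and the differences $t$ between the other points of that fibre and $y_b$.
Then $X_\pi=\{t=0\}$, and
\[
  \cA_f^*=K_p^t,\qquad D^{\otimes c}=\C[\del_y],\qquad D^{\otimes(p+k)}=\C[\del_y,\del_t].
\]
By (K), the summand of $\pi$, which is $\cA_f^*\otimes\C[\del_t]$, maps isomorphically onto $\Gamma_{X_\pi}K_p$.
Functions of $y$ commute with $\del_t$, so this induces
\[
  Q_f\otimes\C[\del_t]\cong\Gamma_{X_\pi}K_p\big/\Gamma_{X_\pi\cap Y_{c-1}}K_p .
\]
The group $S_c$ acts freely on the surjections $\pi$, and its orbits correspond to the distinct diagonals $X_\pi$.
An irreducible subvariety of $Y_c$ which is not contained in $Y_{c-1}$ lies in exactly one of these diagonals.
By (M), the sum of the displayed quotients over the orbits is therefore $\Gamma_{Y_c}K_p/\Gamma_{Y_{c-1}}K_p$.

This gives the isomorphism of graded spaces and shows that $\Delta_c=\Delta_{c-1}+\sum_f\op{im}\kappa_f$.
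The $\kappa_f$ are cochain maps, so the lemma follows by induction on $c$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
For $k\ge1$ and $p\le k(d-1)$ one has $H_p(\lie w;M^{\otimes k})=0$.
\end{proposition}
\begin{proof}
The complex $\cA$ becomes acyclic when any $z^s$ is inverted.
So the projection $\cA\to\cO$ induces a quasi-isomorphism $\cA\otimes_\cO\cA\to\cA$.
It follows that no $\cA^{\otimes_\cO j}$ has cohomology above degree $d$, and hence $\cA_f^*$ has none below degree $-cd$.
As $\cA_f^*$ is a bounded complex of injective $\cO^{\otimes c}$-modules, it is split exact in that range.
The additive functor $K\mapsto K/\Gamma_{Y_{c-1}}K$ preserves split exactness.
Thus $Q_f$ has no cohomology below degree $-cd$.

By \eqref{eq:B}, $B_f$ has no cohomology below degree $\sum_b(2d+1-j_b)=c(2d+1)-k$.
Its terms are projective over $D^{\otimes c}$, a polynomial ring in $cd$ variables.
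So $Q_f\otimes_{D^{\otimes c}}B_f$ has a Koszul resolution of length $cd$ by finite sums of copies of $Q_f\otimes_\C B_f$.
It therefore has no cohomology below degree
\[
  -cd+\big(c(2d+1)-k\big)-cd=c-k .
\]
By lemma \ref{lem:gr}, $H^n(\Delta_c/\Delta_{c-1})=0$ for all $c\ge1$ and $n\le-k$.
Hence $H^n(C)=0$ for $n\le-k$, which by \eqref{eq:C} is the claim.
\end{proof}

\subsection{The classification}

\begin{theorem}[Gui--Williams]\label{thm:main}
For all $d\ge1$ and $r\ge0$, the universal Chern--Weil homomorphism
\[
  \cw_{d,r}\colon\C[y_1,\ldots,y_d,\lie t_1,\ldots,\lie t_r]_{d+1}\to
  \HH^2_{Lie}\big(\lie{witt}_d\ltimes\lie{gl}_r(\cJ_d)\big)
\]
is an isomorphism.
The same holds for the algebraic cohomology of the polynomial model $\lie L$.
In particular $\dim\HH^2_{Lie}(\lie{witt}_d)=p(d+1)-1$, where $p$ is the partition function.
\end{theorem}
\begin{proof}
By lemma \ref{lem:cont}, both cohomology groups equal $H_2(\lie L)^*$.
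By \eqref{eq:poles} and proposition \ref{prop:vanishing}, $H_n(F_k/F_{k-1})=0$ whenever $k\geq 1$ and $n\le k$.
Hence $H_2(C_\bullet(\lie L)/F_1)=0$, and $H_2(F_1)\to H_2(\lie L)$ is surjective.
This says that the leading term map \eqref{eq:lt} is injective.
Since $\lead\circ\cw$ is an isomorphism by proposition \ref{prop:bound}, so is $\cw$.
\end{proof}

The theorem is also stated in \cite{GW2} in terms of the formal completion $\widehat{\lie w}$ of $\lie w$.
By \cite{GF} for $r=0$ and \cite{Kh1} in general, the continuous cohomology of $\widehat{\lie w}$ is that of the Weil algebra of $\lie g$ truncated above polynomial degree $d$.
In degree $2d+1$ this is $\cI_{d+1}$.
So theorem \ref{thm:main} also gives that form of the statement:
\[
  \HH^2_{Lie}\big(\lie{witt}_d\ltimes\lie{gl}_r(\cJ_d)\big)\cong H^{2d+1}_{Lie}(\widehat{\lie w}).
\]

\end{document}
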